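\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{innercustomconj}{Conjecture}
\newenvironment{conj}[1]{\renewcommand\theinnercustomconj{#1}\innercustomconj}{\endinnercustomconj}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\dhm}{\mathrm{DH}}
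\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}

\title{\MakeUppercase{Weighted solitons on flag manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a complete flag manifold carries a weighted K\"ahler--Ricci soliton for every Weyl-invariant weight, and for every even weight, on the moment polytope of a maximal torus.
On every other flag manifold of a simple group, apart from projective space, we find a weight with vanishing Futaki invariant and no soliton.
As an application, we construct K\"ahler--Einstein metrics on bundles of complete flags.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a Fano manifold with an action of a torus $T$, and let $\Pi$ be its anticanonical moment polytope. A \textit{weight} is a smooth function $g:\Pi\to\R_{>0}$. A \textit{$g$-soliton} is a K\"ahler form $\omega\in 2\pi c_1(X)$, invariant under the compact torus, whose moment map $\mu_\omega$ satisfies
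$$\Ric(\omega)-\omega=i\partial\bar\partial\log g(\mu_\omega).$$
This equation goes back to \cite{mabuchi,bwn}. Particular weights give K\"ahler--Ricci solitons, Sasaki--Einstein metrics, and K\"ahler--Einstein metrics on bundles with fiber $X$ \cite{ajl}. A solution can exist only if $g$ is \textit{balanced}, meaning that $g$ times the Duistermaat--Heckman measure has barycenter zero. This is the vanishing of the weighted Futaki invariant on $T$.

The existence of a $g$-soliton is equivalent to weighted K-polystability \cite{han-li,blxz}. This condition has mostly been checked when a group commuting with $T$ has orbits of codimension at most one. Examples are toric manifolds and homogeneous toric bundles \cite{wang-zhu,podesta-spiro,han-li}, spherical varieties \cite{delcroix-20,li-li-wang}, and torus actions of complexity one \cite{ilten-suss}.

Following Delcroix \cite{delcroix-24}, we call $X$ \textit{weight-insensitive} for a maximal torus of $\Aut(X)$ if every balanced weight has a soliton. Toric manifolds have this property, and Delcroix showed that quadrics of dimension at least three do not. He points out that the spherical method does not reach maximal tori, and this case is left open in \cite{delcroix-24} even for the flag threefold. For a complete flag manifold the connected centralizer of a maximal torus is the torus itself, so homogeneity gives no reduction. In type $A_{n-1}$, its general orbits have codimension $\binom{n-1}{2}$. We expect the following answer.

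\begin{conj}{A}\label{conj:main}
Let $X=G/P$ with $G$ simple and isogenous to $\Aut^0(X)$. Then $X$ is weight-insensitive for a maximal torus if and only if it is a projective space or a complete flag manifold.
\end{conj}

We prove the ``only if'' direction in full. We prove the ``if'' direction in all types for the two natural classes of weights that are balanced by symmetry, and for all weights on the flag threefold. General balanced weights on the larger complete flag manifolds remain open. Our conventions are collected in \S\ref{notation}.

\begin{customthm}{A}\label{thm:A}
Let $G$ be semisimple with maximal torus $T$, and let $g$ be a weight on the moment polytope of $G/B$. Then $G/B$ admits a $g$-soliton in each of the following cases:
\begin{enumerate}
\item $g$ is invariant under the Weyl group;
\item $g$ is even, that is, $g(-\mu)=g(\mu)$;
\item $G=SL_3$ and $g$ is balanced.
\end{enumerate}
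\end{customthm}
The weight need not be log-concave or close to a constant. Partial flag manifolds behave differently, as the following extension of Delcroix's theorem on quadrics shows.
\begin{customthm}{B}\label{thm:B}
Let $G$ be simple and $X=G/P$ with $B\subsetneq P\subsetneq G$. Assume that $(G,X)$ is not $(SL_n,\p^{n-1})$. Then there is a balanced weight $g$ for which $X$ has no $g$-soliton. If $\Pi=-\Pi$, then $g$ can be chosen even.
\end{customthm}
Thus, among the flag manifolds of a simple group with $\Pi=-\Pi$, the complete one is characterized by having a soliton for every even weight. Theorem \ref{thm:A} also produces solutions of the unweighted equation.
\begin{customthm}{C}\label{thm:C}
Let $M$ be a K\"ahler--Einstein Fano manifold with $-K_M=\iota H$ for a line bundle $H$ and an integer $\iota>0$. Let $n\geq2$ and $e$ be integers with $|e|(n-1)<\iota$. Then the bundle of complete flags in
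$$pr_1^*H^{e}\oplus\cdots\oplus pr_n^*H^{e}\longrightarrow M^n$$
is a K\"ahler--Einstein Fano manifold.
\end{customthm}
For $n=2$, these are among the examples of Koiso and Sakane \cite{koiso-sakane}. Theorem \ref{thm:bundles} gives a version for every $G$.

We bound vanishing orders after reduction modulo $p$. By a theorem of Andersen and Haboush \cite{andersen,haboush}, the sections of $\frac{1-p}{2}K_{G/B}$ map isomorphically onto the functions on the Frobenius neighborhood of any point. Their initial exponents therefore fill a box. Reflection in the center of this box handles even weights. For Weyl-invariant weights, Zhuang's uniqueness argument for destabilizing centers \cite{zhuang} moves the problem to an explicit open set. There we show that the exponents of each weight space form almost a down-set of the box, and we apply Harris's correlation inequality \cite{harris}.

Lowering exponents by differentiation is a method of Ein, K\"uchle and Lazarsfeld \cite{ekl}. The closest precedent for our use of it is the work of Cheltsov and Ross \cite{cheltsov-ross} on moduli of rank two bundles, where operators with a twist independent of their order are used to prove K-stability. The special role of the half-anticanonical class in Frobenius splitting appears in Pande's work \cite{pande}.

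\subsection{Notation}\label{notation}
We work over $\C$ unless a characteristic is specified. The group $G$ is semisimple and simply connected, with maximal torus $T$, adjoint torus $T_{ad}$, Weyl group $W$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. We put $\rho=\sum\omega_i$. Parabolic subgroups are chosen so that the line bundle $L_\chi$ of a dominant weight $\chi$ has a space of sections with highest weight $\chi$. Reversing this convention replaces $g(\mu)$ by $g(-\mu)$ and affects none of the statements.

We write $Y=G/B$, so that $-K_Y=L_{2\rho}$. The section of $L_{\omega_i}$ of weight $w\omega_i$ is denoted by $p_{w\omega_i}$. For $X=G/P$ of dimension $N$ and $m$ even, we set
$$R_m=H^0\big(X,-\tfrac m2K_X\big)=\bigoplus_\la R_{m,\la}.$$
If $R_{m,\la}\neq0$, then $2\la/m\in\Pi$. The Duistermaat--Heckman measure on $\Pi$ is denoted by $\dhm$.

All valuations are divisorial, and $A(v)$ is the log discrepancy of $v$. For a finite-dimensional space $U$ of sections or functions, we put
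$$s_v(U)=\int_0^\infty\dim\{f\in U: v(f)\geq t\}\,dt.$$
This is the maximum of $\sum v(f_i)$ over the bases of $U$. A basis attaining the maximum is called \textit{compatible} with $v$.

\section{Weighted stability}
Let $X=G/P$ and let $v$ be a $T$-invariant valuation.
\begin{definition}
For a weight $g$, we set
$$S_{g,m}(v)=\frac2m\cdot\frac{\sum_\la g(2\la/m)\,s_v(R_{m,\la})}{\sum_\la g(2\la/m)\dim R_{m,\la}},\qquad S_g(v)=\lim_{m\to\infty}S_{g,m}(v),\qquad \beta_g(v)=A(v)-S_g(v).$$
\end{definition}
The existence of the limit is recalled in Lemma \ref{lem:uniform}. We use the weighted Yau--Tian--Donaldson theorem in the following form, due to Han and Li \cite{han-li} and to Blum, Liu, Xu and Zhuang \cite{blxz}. See \cite[Theorems 1.17 and 1.21]{li-notes} for general weights.
\begin{theorem}\label{thm:ytd}
If $X$ has a $g$-soliton, then $\beta_g(v)\geq0$ for every $T$-invariant valuation $v$. Moreover, $X$ has a $g$-soliton if and only if the valuation $v$ of every nontrivial $T$-equivariant special test configuration satisfies $\beta_g(v)\geq0$, with equality only for product configurations.
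\end{theorem}
\begin{corollary}\label{cor:criterion}
Suppose that $\beta_g(v)\geq0$ for all $T$-invariant $v$, and that $\beta_g(v)=0$ implies $\beta_1(v)=0$. Then $X$ has a $g$-soliton.
\end{corollary}
\begin{proof}
The homogeneous manifold $X$ is K\"ahler--Einstein. By Theorem \ref{thm:ytd} for the weight $1$, a special test configuration with $\beta_1(v)=0$ is a product. We now apply the same theorem to $g$.
\end{proof}
The next lemma is the weighted form of \cite[Corollary 3.6]{blum-jonsson}; compare \cite{rtz}.
\begin{lemma}\label{lem:uniform}
The limit $S_g(v)$ exists. For every $\epsilon>0$ and all $m$ large in terms of $\epsilon$ and $g$, we have $S_{g,m}(v)\leq(1+\epsilon)S_g(v)$ for all $T$-invariant $v$.
\end{lemma}
\begin{proof}
Put $l=m/2$. Choose coordinates and a trivialization of $-K_X$ at a $T$-fixed point, all of them $T$-eigenvectors. Let $\nu(f)$ be the lexicographically smallest exponent in the Taylor series of $f$. Let $\Delta\subset\R^N$ be the resulting Okounkov body, and put $\Gamma_m=\nu(R_m\setminus0)\subset l\Delta$. There is an affine map $\pi:\Delta\to\Pi$ with $\pi(\nu(f)/l)=\la/l$ for $0\neq f\in R_{m,\la}$.

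For $a\in\Gamma_m$, let $j_m(a)=\max\{v(f):\nu(f)=a\}$. The filtration defined by $v$ is $T$-stable, so $s_v(R_{m,\la})$ is the sum of the $j_m(a)$ with $\pi(a/l)=\la/l$. By \cite[\S2]{blum-jonsson}, we have $l^{-N}|\Gamma_m|\to\mathrm{vol}(\Delta)$, and there is a bounded concave function $\Phi\geq0$ on $\Delta$ with
$$j_m(a)\leq l\,\Phi(a/l),\qquad l^{-N-1}\sum_{a\in\Gamma_m}j_m(a)\to\int_\Delta\Phi.$$
Extend $j_m$ by zero to $l\Delta\cap\Z^N$. The differences $\Phi(a/l)-j_m(a)/l$ are nonnegative and have sum $o(l^N)$. Hence the limit exists and equals $\int(g\circ\pi)\Phi\big/\int g\circ\pi$.

Concave functions with values in $[0,1]$ are equicontinuous on compact subsets of the interior of $\Delta$. The Riemann sums of $(g\circ\pi)\Phi$ therefore converge with error at most $\eta_m\sup\Phi$, where $\eta_m\to0$ is independent of $v$. Finally, $\sup\Phi$ is at most $N+1$ times the mean of $\Phi$, and so is bounded by a fixed multiple of $S_g(v)$.
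\end{proof}

\section{Frobenius neighborhoods}
Let $k$ be algebraically closed of characteristic $p$. Let $x$ be a closed point of a smooth $k$-variety $V$, with local coordinates $y_1,\dots,y_d$ and maximal ideal $\m$. We put $\m^{[p]}=(y_1^p,\dots,y_d^p)$ and $Q=\mo_{V,x}/\m^{[p]}$.
\begin{definition}
Let $\B=\{0,\dots,p-1\}^d$, and for $a\in\B$ let $a^*=(p-1,\dots,p-1)-a$. We order exponents first by degree and then lexicographically. For $f\in\mo_{V,x}\setminus\m^{[p]}$, the \emph{initial exponent} $\ini(f)\in\B$ is the smallest exponent occurring in the class of $f$ in $Q$. For a subspace $U$, the set of initial exponents of its elements is denoted by $\ini(U)$.
\end{definition}
The cardinality of $\ini(U)$ is the dimension of the image of $U$ in $Q$. We have $\ini(ff')=\ini(f)+\ini(f')$ whenever the right side lies in $\B$. The symbol $\leq$ between exponents will always mean the coordinatewise order. A \textit{down-set} is a subset of $\B$ that contains every $b\leq a$ as soon as it contains $a$.

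\begin{lemma}\label{lem:box}
Let $E$ be a prime divisor on a smooth birational model of $V$ whose center contains $x$, and let $v=\ord_E$. For $a\in\B$, put $o(a)=\max\{v(f):\ini(f)=a\}$. Then the following hold.
\begin{enumerate}
\item The function $o$ is finite, nonnegative and nondecreasing, and $o(a)+o(a^*)\leq(p-1)A(v)$.
\item If $U\subset\mo_{V,x}$ injects into $Q$, then $s_v(U)\leq\sum_{a\in\ini(U)}o(a)$.
\item If $\mathcal D\subset\B$ is a down-set, then $\sum_{a\in\mathcal D}o(a)\leq\frac{p-1}2A(v)\,|\mathcal D|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:fpure}
f\notin\m^{[p]}\implies v(f)\leq(p-1)A(v).
\end{equation}
This is the familiar relation between $F$-purity and log canonicity \cite{hara-watanabe}. Let $\eta=dy_1\wedge\dots\wedge dy_d$, and let $\mathcal C$ be the Cartier operator on rational top forms. If $\ini(f)=a$, then $(y_1\cdots y_d)^{p-1}$ occurs in $y^{a^*}f$. Hence $\mathcal C(y^{a^*}f\eta)=u\eta$ for a unit $u$ at $x$.

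Define the logarithmic order of a top form to be one plus its order along $E$. In coordinates at a general point of $E$, we see that $\mathcal C$ takes a form of logarithmic order $j$ to one of logarithmic order at least $j/p$. The form $y^{a^*}f\eta$ has logarithmic order at least $v(f)+A(v)$, while $u\eta$ has logarithmic order $A(v)$. This gives \eqref{eq:fpure}.

Multiplication by monomials shows that $o$ is nondecreasing. If $\ini(f)=a$ and $\ini(f')=a^*$, then $ff'\notin\m^{[p]}$, and \eqref{eq:fpure} proves (1).

The subspace $\{f\in U:v(f)\geq t\}$ has as many initial exponents as its dimension. All of them lie in $\{a\in\ini(U):o(a)\geq t\}$. Integrating over $t$ proves (2).

By (1), the mean of $o$ on $\B$ is at most $\frac{p-1}2A(v)$. Harris's inequality \cite{harris} says that a nondecreasing and a nonincreasing function on a product of chains have nonpositive covariance. It follows from Chebyshev's sum inequality, applied in one coordinate at a time. Applying it to $o$ and the indicator function of $\mathcal D$ proves (3).
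\end{proof}

\subsection{Reduction modulo $p$}\label{sec:reduction}
The variety $Y$, the bundles $L_\chi$, the sections $p_{w\omega_i}$ and the root vectors $e_\alpha$ are defined over $\Z$. By Kempf's vanishing theorem, the spaces $R_{m,\la}$ commute with base change. We shall use the following result of \cite{andersen,haboush}.
\begin{theorem}\label{thm:steinberg}
In characteristic $p$, the Frobenius direct image of $L_\rho^{p-1}$ is a trivial vector bundle on $Y$. Equivalently, for every closed point $z$, evaluation gives an isomorphism
$$H^0(Y,L_\rho^{p-1})\xrightarrow{\ \sim\ }L_\rho^{p-1}\otimes\mo_{Y,z}/\m_z^{[p]}.$$
\end{theorem}
Let $V$ be a smooth $\Z$-scheme. Let $E=\{u=0\}$ be a smooth prime divisor in a smooth affine variety $\tilde V$ mapping birationally to $V_\C$, and let $x$ be the image of a point of $E$. These data are defined over a finitely generated subring $\Lambda\subset\C$. After localizing $\Lambda$, we may assume that $\tilde V$ and $E$ are smooth over $\Lambda$ with geometrically integral fibers. We may also assume that on each fiber the map to $V$ is birational and $E$ has the same log discrepancy. For every large prime $p$ there is a homomorphism $\Lambda\to k=\overline{\mathbb F}_p$.

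Let $U$ be a free $\Lambda$-module of finite rank consisting of functions on $\tilde V$. The target of $U\to\mo(\tilde V)/(u^t)$ is flat over $\Lambda$, so the rank of this map can only drop under reduction. Hence $s_v(U)$ can only increase. It is therefore enough to bound $s_v(R_{p-1,\la})$ from above over $k$.

\subsection{Opposite weights}
\begin{theorem}\label{thm:opposite}
Let $v$ be a $T$-invariant valuation on $Y$. For all large primes $p$ and all $\la$, we have
$$s_v(R_{p-1,\la})+s_v(R_{p-1,-\la})\leq(p-1)A(v)\dim R_{p-1,\la}.$$
\end{theorem}
\begin{proof}
We may assume that $v=\ord_E$. Its center is projective and $T$-stable, so it contains a fixed point $z$. Trivialize $L_\rho$ at $z$ by a weight vector, whose weight is some $\rho'\in W\rho$. Take root coordinates $y_1,\dots,y_N$ at $z$. Their weights $\gamma_i$ satisfy $\sum\gamma_i=-2\rho'$.

We reduce modulo $p$ as in \S\ref{sec:reduction}. By Theorem \ref{thm:steinberg}, the space $R_{p-1,\la}$ maps isomorphically onto the span of the $y^a$ with $a\in\B$ and $(p-1)\rho'+\sum a_i\gamma_i=\la$. The involution $a\mapsto a^*$ exchanges the exponents of $\la$ with those of $-\la$. The claim follows from Lemma \ref{lem:box}(1) and (2).
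\end{proof}

\section{The open stratum}
\begin{definition}
Let $\U\subset Y$ be the affine open set on which all the sections $p_{w\omega_i}$ are nonzero.
\end{definition}
This is the intersection of the $W$-translates of the big cell. Hence, at each point of $\U$ and for each positive system of roots, the corresponding vector fields $e_\alpha$ span the tangent space.

Let $s_i$ be the simple reflections. The function $t_i=p_{s_i\omega_i}/p_{\omega_i}$ is a unit on $\U$ of weight $-\alpha_i$. For $\gamma$ in the root lattice, let $t^\gamma$ be the Laurent monomial in the $t_i$ of weight $\gamma$. The $t_i$ give an equivariant isomorphism over $\Z$,
$$\U\simeq T_{ad}\times V,\qquad V=\{z\in\U:t_i(z)=1\text{ for all }i\}.$$
In particular, $V$ is smooth. Dividing by the nowhere vanishing section
$$f_{m,\la}=t^{\la-m\rho}\prod_ip_{\omega_i}^m,$$
we regard $R_{m,\la}$ as a subspace of $\mo(V)$. These identifications respect products.

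The root vector $e_\alpha$ maps $R_{m,\la}$ to $R_{m,\la+\alpha}$. In terms of functions on $V$, it acts by
\begin{equation}\label{eq:action}
f\longmapsto\xi_\alpha(f)+c_{m,\la,\alpha}f,
\end{equation}
where $\xi_\alpha=t^{-\alpha}e_\alpha$ is a vector field on $V$ and $c_{m,\la,\alpha}\in\mo(V)$. For $x\in V$, the vector $\xi_\alpha(x)$ is the projection of $e_\alpha(x)$ to $T_xV$. We say that a formal monomial $\xi_{\gamma_1}\cdots\xi_{\gamma_j}$ has weight $\gamma_1+\dots+\gamma_j$.

\begin{lemma}\label{lem:finite}
Let $x\in V(\C)$. There is a finite subset $F$ of the root lattice such that, for every $j$, the space $\Sym^jT_xV$ is spanned by the values at $x$ of the monomials of degree $j$ with weight in $F$. The same set $F$ works for all reductions of $x$, after a suitable localization of the ring of definition.
\end{lemma}
\begin{proof}
Let $I\subset\Sym T_xV$ be the ideal generated by the values of the monomials of weight zero and positive degree. Suppose that $\theta\in T_x^*V$ is a zero of $I$. The roots $\alpha$ with $\theta(\xi_\alpha(x))\neq0$ satisfy no nontrivial linear relation with nonnegative integer coefficients. They therefore lie in an open half-space, and are disjoint from some positive system. The vectors $\xi_\alpha(x)$ of that positive system span $T_xV$, so $\theta=0$.

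It follows that $I$ contains $\Sym^{j_0}T_xV$ for some $j_0\geq1$. This is a finite set of identities, so it persists under reduction after a localization. Let $F$ be the set of sums of fewer than $j_0$ roots. The claim is clear for $j<j_0$. An element of degree $j\geq j_0$ is a sum of products of a weight zero monomial and an element of smaller degree, so we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:lowering}
Let $x\in V(\C)$. There is an even integer $m_0$ with the following property. For every reduction of $x$ as in Lemma \ref{lem:finite}, every even $m$ and every $\la$, the initial exponents at $x$ satisfy
$$a\in\ini(R_{m,\la}),\quad b\in\B,\quad b\leq a\quad\implies\quad b\in\ini(R_{m+m_0,\la}).$$
\end{lemma}
\begin{proof}
The section $h=\prod_{w,i}p_{w\omega_i}$ lies in $R_{|W|,0}$ and is divisible by every $p_{w\omega_i}$. Choose $r$ so large that $h_\gamma=t^{-\gamma}h^r$ is regular for all $\gamma\in F$, and put $m_0=r|W|$. Then $h_\gamma\in R_{m_0,-\gamma}$ is a unit on $V$.

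Put $u=a-b$ and $j=|u|$. By Lemma \ref{lem:finite}, we can write $\partial_y^u\in\Sym^jT_xV$ as a linear combination of monomials $\xi_{\gamma_1}(x)\cdots\xi_{\gamma_j}(x)$ of weights $\gamma\in F$. Form the same linear combination of the operators
$$h_\gamma(x)^{-1}\,h_\gamma\, e_{\gamma_1}\cdots e_{\gamma_j}.$$
This is a linear map $D:R_{m,\la}\to R_{m+m_0,\la}$. By \eqref{eq:action}, it is induced by a differential operator on $V$ of order at most $j$, with symbol $\partial_y^u$ at $x$. The operator is built from derivations and multiplications, so it preserves $\m^{[p]}$ and acts on $Q$.

Let $f\in R_{m,\la}$ have initial exponent $a$, and let $f_0$ be the homogeneous part of lowest degree of its class in $Q$. The class of $Df$ is $\partial_y^uf_0$ plus terms of higher degree. The coefficient $\prod a_i!/b_i!$ is nonzero in $k$, because all $a_i<p$. Differentiation preserves the order among the monomials that it does not kill. Hence $\ini(Df)=b$.
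\end{proof}

\begin{theorem}\label{thm:open}
Let $v$ be a $T$-invariant valuation on $Y$ whose center meets $\U$. Then $\beta_g(v)\geq0$ for every weight $g$.
\end{theorem}
\begin{proof}
The units $t^\gamma$ have value zero. Since $v$ is $T$-invariant, its value on a sum of eigenfunctions of distinct weights is the minimum of their values. Thus $v$ is determined by its restriction to $\C(V)$, which is again divisorial. After rescaling, $v=\ord_{T_{ad}\times E}$ for a prime divisor $E$ over $V$, and $A(v)$ is the log discrepancy of $E$. Choose $x$ in the image of $E$ and reduce modulo a large prime $p$.

By Theorem \ref{thm:steinberg}, the space $R_{p-1,\la}$ injects into $\mo_{V,x}/\m^{[p]}$. Let $\mathcal D_\la$ be the down-set generated by $\ini(R_{p-1,\la})$. Lemma \ref{lem:lowering} gives $|\mathcal D_\la|\leq\dim R_{p-1+m_0,\la}$. Applying Lemma \ref{lem:box}, we obtain
$$s_v(R_{p-1,\la})\leq\sum_{a\in\mathcal D_\la}o(a)\leq\frac{p-1}2A(v)\dim R_{p-1+m_0,\la}.$$
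By \S\ref{sec:reduction}, this bound on $s_v(R_{p-1,\la})$ also holds over $\C$.

Multiplication by $h^r$ embeds $R_{p-1,\la}$ in $R_{p-1+m_0,\la}$. The differences of their dimensions are therefore nonnegative. Their sum over $\la$ is $O(p^{N-1})$, as $m_0$ is independent of $p$. Since $g$ is bounded above and below by positive constants, we get $S_{g,p-1}(v)\leq(1+O(1/p))A(v)$. Letting $p\to\infty$ proves the theorem.
\end{proof}

\section{The conjecture for complete flags}
We prove Theorem \ref{thm:A}, starting with semistability in its first two cases.
\subsection{Symmetric weights}
\begin{theorem}\label{thm:semistable}
If $g$ is even or $W$-invariant, then $\beta_g(v)\geq0$ for every $T$-invariant valuation $v$ on $Y$.
\end{theorem}
\begin{proof}
Suppose that $g$ is even. Multiplying the inequality of Theorem \ref{thm:opposite} by $g(2\la/(p-1))$ and summing over $\la$ gives $S_{g,p-1}(v)\leq A(v)$. We let $p\to\infty$.

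Suppose now that $g$ is $W$-invariant. We follow the method of \cite{zhuang}. Fix $\epsilon>0$ and take $m$ as in Lemma \ref{lem:uniform}. A choice of bases $(f_{\la,j})_j$ of the spaces $R_{m,\la}$ defines a $T$-invariant divisor
$$D=\frac2m\cdot\frac{\sum_{\la,j}g(2\la/m)\,\mathrm{div}(f_{\la,j})}{\sum_\la g(2\la/m)\dim R_{m,\la}}\sim_\R-K_Y.$$
For $T$-invariant $v$, the maximum of $v(D)$ over all choices is $S_{g,m}(v)$.

Let $\delta$ be the least log canonical threshold of such a divisor. It exists because the threshold takes finitely many values in an algebraic family. Using $T$-equivariant log resolutions, we see that
$$\delta=\min_v A(v)/S_{g,m}(v),$$
where $v$ runs over the $T$-invariant valuations. We call $v$ a \textit{minimizer} if it attains this minimum. Every pair $(Y,\delta D)$ is log canonical. Each of its log canonical centers is the center of a $T$-invariant $v$ with $A(v)=\delta v(D)\leq\delta S_{g,m}(v)$, and hence is the center of a minimizer.

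Assume that $\delta<1$. Let $v$ be a minimizer whose center $Z$ is minimal among the centers of minimizers, and let $w$ belong to the normalizer of $T$. Since $g$ is $W$-invariant, $wv$ is also a minimizer. Any two filtrations of a vector space have a common compatible basis. We can therefore choose $D$ so that $Z$ and $wZ$ are both log canonical centers of $(Y,\delta D)$.

The divisor $-K_Y-\delta D$ is ample, so the vanishing theorem \cite[Theorem 2.2]{fujino} gives $H^1(Y,\mathcal I_{Z\cup wZ})=0$. Hence $Z\cup wZ$ is connected. The nonempty intersection $Z\cap wZ$ is a union of log canonical centers by \cite[Theorem 2.4]{fujino}. Minimality now forces $Z=wZ$.

If one section $p_{w\omega_i}$ vanished on $Z$, then so would all those with the same index $i$. These have no common zero, because the translates of the big cell cover $Y$. As $Z$ is irreducible, it meets $\U$. By Theorem \ref{thm:open} and Lemma \ref{lem:uniform}, we have
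$$A(v)\geq S_g(v)\geq S_{g,m}(v)/(1+\epsilon).$$
Thus $\delta\geq1/(1+\epsilon)$, and this also holds if $\delta\geq1$. Letting $m\to\infty$ and then $\epsilon\to0$ gives the claim for every $T$-invariant valuation.
\end{proof}
\begin{corollary}
Theorem \ref{thm:A} holds in cases (1) and (2).
\end{corollary}
\begin{proof}
The quantity $b_g(v)=\beta_g(v)\int g\,d\dhm$ is linear in $g$. For $0<\epsilon<\min g$, the weight $g-\epsilon$ has the same symmetry as $g$. By Theorem \ref{thm:semistable}, both terms on the right of
$$b_g(v)=b_{g-\epsilon}(v)+\epsilon\, b_1(v)$$
are nonnegative. Hence Corollary \ref{cor:criterion} applies.
\end{proof}

\subsection{The flag threefold}
Here $T$ acts with complexity one, and we can compute directly.
\begin{theorem}
Theorem \ref{thm:A} holds in case (3).
\end{theorem}
\begin{proof}
Write $Y=\{u_1+u_2+u_3=0\}\subset\p^2\times\p^2$ with $u_i=x_iy_i$, and let $U$ be the two-dimensional span of the $u_i$. For $\la\in\Z^3$ with sum zero, we have
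$$R_{m,\la}=\prod_ix_i^{\max(\la_i,0)}y_i^{\max(-\la_i,0)}\cdot\Sym^\ell U,\qquad \ell=m-\tfrac12\sum_i|\la_i|.$$
Let $v$ be $T$-invariant, and let $c\leq c'$ be its values on a compatible basis of $U$. The restriction of $v$ to the function field of this pencil is either trivial or a multiple of the order at a point. In both cases, the monomials in this basis form a compatible basis of $\Sym^\ell U$. Putting $\mu=2\la/m$, we find
$$\frac{2\,s_v(R_{m,\la})}{m\dim R_{m,\la}}=c+c'+\frac12\sum_i\mu_i\big(v(x_i)-v(y_i)\big)-q(\mu),\qquad q(\mu)=\frac14\sum_i|\mu_i|\big(c+c'-2v(u_i)\big).$$
At least two of the $v(u_i)$ are equal to $c$, and the third is at most $c'$. Each $|\mu_i|$ is at most the sum of the other two, so $q\geq0$. Theorem \ref{thm:opposite} with $\la=0$ gives $c+c'\leq A(v)$. For balanced $g$ the linear term averages to zero, and we obtain
$$\beta_g(v)=\big(A(v)-c-c'\big)+\frac{\int qg\,d\dhm}{\int g\,d\dhm}\geq0.$$
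Equality holds exactly when $A(v)=c+c'$ and $q=0$. This condition does not depend on $g$, so Corollary \ref{cor:criterion} applies.
\end{proof}
\begin{rem}
Theorem \ref{thm:open} requires no hypothesis on $g$. A valuation with $\beta_g<0$ on $G/B$ must therefore have its center in one of the finitely many divisors $\{p_{w\omega_i}=0\}$.
\end{rem}

\section{The conjecture for partial flags}
Let $X=G/P$ be as in Theorem \ref{thm:B}. We write $-K_X=L_\ka$ with $\ka=\sum m_i\omega_i$, where the sum runs over the simple roots outside the Levi subgroup of $P$. If $2\rho_P$ is the sum of the positive roots of that subgroup, then $m_i=2-\langle2\rho_P,\alpha_i^\vee\rangle$. In particular, $m_i\geq3$ whenever $\alpha_i$ is adjacent to a simple root of the Levi subgroup.
\begin{definition}
Fix an index $i$ with $m_i>0$. Let $[\mu]$ be the coefficient of $\alpha_i$ when $\mu$ is expanded in simple roots. We put $h_+=\max_\Pi[\mu]=[\ka]$ and $h_-=-\min_\Pi[\mu]=[-w_0\ka]$. The prime divisor $\{p_{\omega_i}=0\}$ is denoted by $D_i$.
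\end{definition}
\begin{lemma}\label{lem:order}
A nonzero section $f$ of $-lK_X$ of weight $l\mu$ satisfies $\ord_{D_i}(f)\geq l(m_i-h_++[\mu])$.
\end{lemma}
\begin{proof}
Let $t=\ord_{D_i}(f)$. Then $f/p_{\omega_i}^t$ is a section of $L_\chi$, where $\chi=l\ka-t\omega_i$. The weight $\chi$ is dominant because $L_\chi$ has a nonzero section.

This section does not vanish identically on $D_i$. Its weight $l\mu-t\omega_i$ therefore lies in the convex hull of the weights $w\chi$ attached to the fixed points of $D_i$. These fixed points are the $wP$ with $w\omega_i\neq\omega_i$. For such $w$, we have
$$[\chi-w\chi]\geq(lm_i-t)[\omega_i-w\omega_i]\geq lm_i-t.$$
Hence $l(h_+-[\mu])=[\chi-(l\mu-t\omega_i)]\geq lm_i-t$.
\end{proof}
\begin{lemma}\label{lem:index}
The index $i$ can be chosen so that $(m_i-1)h_->h_+$.
\end{lemma}
\begin{proof}
The Dynkin diagram is connected, so there is an index with $m_i\geq3$. If $\Pi=-\Pi$, then $h_+=h_-$ and we are done. Otherwise $G$ has type $A$, type $D_n$ with $n\geq5$ odd, or type $E_6$.

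In the last two types, the inverse Cartan matrix shows that $[\omega_j]\leq2[-w_0\omega_j]$ for all $j$. Equality occurs only in type $E_6$, when $j=i$ and $\omega_i$ is minuscule. Thus $h_+<2h_-$, unless $X$ is the Cayley plane. In that case $h_+=2h_-$ and $m_i=12$.

Let $G=SL_n$. The flag type divides the interval $[0,n]$ into blocks. Let $b\geq2$ be the largest length of a block, and let $i$ be an endpoint of such a block with $0<i<n$. By duality we may assume that $i\leq n/2$. The number $m_i$ is the sum of the lengths of the two blocks meeting at $i$, so $m_i-1\geq b$.

The coefficient of $\alpha_j$ in $\ka$ equals $j(n-j)$ at the endpoints of blocks, and is affine in $j$ on each block. Therefore $h_+=i(n-i)$ and $h_-=h_+-uu'$, where $u$ and $u'$ are the distances from $n-i$ to the right and left ends of a block containing it. It is enough to show that $h_+>uu'b/(b-1)$.

This is clear if $uu'=0$. Otherwise put $b'=u+u'$. We have $2\leq b'\leq b$, $u\leq i$ and $b'\leq n-i$, so
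$$uu'\frac b{b-1}\leq uu'\frac{b'}{b'-1}\leq ub'\leq i(n-i).$$
Equality throughout forces $u=i=1$ and $b'=n-1$, which is the excluded case $X=\p^{n-1}$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose $i$ as in Lemma \ref{lem:index}. For small $\epsilon>0$, let $\phi_\pm\geq0$ be smooth functions of $[\mu]$, supported where $\pm[\mu]>h_\pm-\epsilon$, with $\int\phi_\pm\,d\dhm=1$. They are invariant under all simple reflections other than $s_i$. Their barycenters therefore lie on the line $\R\omega_i$, on opposite sides of the origin.

The constant weight is balanced. Hence there are unique $c_\pm>0$ with $c_++c_-=1$ for which
$$g=\epsilon+c_+\phi_++c_-\phi_-$$
is balanced. As $\epsilon\to0$, we have $c_+\to h_-/(h_++h_-)$. If $\Pi=-\Pi$, then $\dhm$ is symmetric. In that case we take $\phi_-(\mu)=\phi_+(-\mu)$, so that $g$ is even.

By Lemma \ref{lem:order} and Lemma \ref{lem:index}, we have
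$$S_g(\ord_{D_i})\geq\frac{c_+(m_i-\epsilon)}{\int g\,d\dhm}\xrightarrow{\ \epsilon\to0\ }\frac{m_ih_-}{h_++h_-}>1=A(\ord_{D_i}).$$
For small $\epsilon$, Theorem \ref{thm:ytd} shows that $X$ has no $g$-soliton.
\end{proof}

\section{K\"ahler--Einstein metrics on flag bundles}
Let $M$, $H$ and $\iota$ be as in Theorem \ref{thm:C}. Let $\zeta$ be a cocharacter of $T_{ad}$, with Weyl orbit $\{\zeta_1,\dots,\zeta_s\}$. The line bundles $pr_a^*H$ define a principal $(\C^*)^s$-bundle on $M^s$. Let $\mathcal P$ be the $T_{ad}$-bundle induced from it by $(\zeta_1,\dots,\zeta_s)$.
\begin{theorem}\label{thm:bundles}
If $|\langle\mu,\zeta\rangle|<\iota$ for all $\mu\in\Pi$, then $\mathcal P\times^{T_{ad}}Y$ is a K\"ahler--Einstein Fano manifold.
\end{theorem}
\begin{proof}
This is a semisimple principal fibration in the sense of \cite{ajl}, and we recall how the equation reduces to the fiber. The weight
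$$g(\mu)=\prod_{a=1}^s\big(\iota+\langle\mu,\zeta_a\rangle\big)^{\dim M}$$
is positive and $W$-invariant. By Theorem \ref{thm:A}, there is a $g$-soliton $\omega$ on $Y$. Equivalently, there is an invariant Hermitian metric $e^{-\varphi}$ on $-K_Y$ with curvature $\omega$ such that $g(\mu_\omega)\omega^N$ is a constant multiple of the volume form $e^{-\varphi}$.

Give $H$ a Hermitian metric whose curvature $\omega_M$ satisfies $\Ric(\omega_M)=\iota\omega_M$. Together with $e^{-\varphi}$, it induces a metric on the anticanonical bundle of the total space. With respect to the induced connection on $\mathcal P$, the curvature $\Omega$ of this metric has vertical part $\omega$, no mixed part, and horizontal part
$$\sum_a\big(\iota+\langle\mu_\omega,\zeta_a\rangle\big)\,pr_a^*\omega_M.$$
Hence $\Omega$ is a K\"ahler form. Its top power is a constant multiple of $g(\mu_\omega)\omega^N\wedge\bigwedge_apr_a^*\omega_M^{\dim M}$. This is proportional to the volume form defined by the anticanonical metric, so $\Ric(\Omega)=\Omega$.
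\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:C}]
The case $e=0$ is a product of K\"ahler--Einstein manifolds. Otherwise take $G=SL_n$ and $\zeta(t)=\mathrm{diag}(t^e,1,\dots,1)\in PGL_n$. The vertices of $\Pi$ are the permutations of $(n-1,n-3,\dots,1-n)$. The maximum of $|\langle\mu,\zeta\rangle|$ on $\Pi$ is therefore $|e|(n-1)$, and Theorem \ref{thm:bundles} applies.
\end{proof}
\begin{rem}
For $n\geq3$ and $e\neq0$, the weight used in Theorem \ref{thm:C} is not even. These examples thus rely on Theorem \ref{thm:open}.
\end{rem}

\end{document}
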